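\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Dfh}{\operatorname{Diff}_h}
\title{From deformation to isotopy on K\"ahler surfaces of positive geometric genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
When $b_2^+=1$, a deformation between cohomologous symplectic forms on a closed $4$-manifold can be straightened to an isotopy. We extend this theorem of McDuff and Li--Liu to arbitrary $b_2^+$, for deformations taming a path of complex structures along which the $(1,1)$-part of the class keeps positive square. In Kodaira dimension one, the forms are isotopic without this proviso. We deduce that a holomorphically tamed symplectic form is determined up to symplectomorphism by its class on all blow-ups of simply connected properly elliptic surfaces and of ball quotients with $p_g>0$, and of the product of two curves of genus two. This answers two questions of Li and Ning for these manifolds. For arbitrary surfaces of general type the questions remain open.
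\end{abstract}
\maketitle

\section{Introduction}

\subsection{Deformation and isotopy}
Let $X$ be a closed, connected, oriented $4$-manifold. A \emph{deformation} is a smooth path of symplectic forms on $X$. An \emph{isotopy} is a deformation with constant cohomology class; by Moser's argument its endpoints are symplectomorphic. Most uniqueness results in dimension four rest on the following theorem.

\begin{theorem}[\cite{McD98,LL01}]\label{thm:mcduff}
If $b_2^+(X)=1$, every deformation with cohomologous endpoints is homotopic, relative to its endpoints, to an isotopy.
\end{theorem}

The proof inflates along pseudoholomorphic curves provided by Seiberg--Witten wall crossing. That supply of curves disappears when $b_2^+>1$. In higher dimensions the statement is false \cite{McD87,SW26}. In dimension four, cohomologous forms need not be isotopic \cite{LWXZ,T4}, but we know of no pair that is shown to be deformation equivalent and not isotopic.

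\subsection{Spaces of K\"ahler and holomorphically tamed forms}
We follow the notation of Li and Ning \cite{LN}. A symplectic form is \emph{holomorphically tamed} if it tames some integrable complex structure, and \emph{of K\"ahler type} if it is compatible with one. The spaces of such forms in a class $a\in H^2(X;\RR)$ are $\mathcal{ST}_a(X)\supseteq\mathcal{SK}_a(X)$. Their quotients by the group $\Dfh(X)$ of homologically trivial diffeomorphisms are denoted $\mathcal{MT}_a(X)\supseteq\mathcal{MK}_a(X)$.

\begin{question}[\cite{LN}]\label{q}
Suppose $\mathcal{SK}_a(X)\ne\varnothing$.
\begin{enumerate}
\item Is $\mathcal{MK}_a(X)$ a single point?
\item Is $\mathcal{ST}_a(X)=\mathcal{SK}_a(X)$?
\end{enumerate}
\end{question}

Both answers are positive whenever $\#\mathcal{MT}_a(X)=1$. For $b_2^+>1$, part (1) is known for K3 surfaces \cite{Tol} and tori \cite{EV}. Li and Ning settle both parts for the blow-ups of these surfaces, and for minimal surfaces of negative sectional curvature. The canonical class of a minimal surface of general type was treated by Catanese \cite{Cat09}.

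The difficulty is that $a$ may stop being a taming class along a path of complex structures. This can happen in two ways: the $(1,1)$-part of $a$ can leave the positive cone, or a curve of negative square with non-positive $a$-area can appear. On blow-ups of K3 surfaces and tori, Li and Ning avoid such curves by means of the Torelli theorem. In general the moduli space can be arbitrarily singular \cite{Vak}, and a path may cross an irreducible component on which such a curve persists. We show that the second phenomenon is never an obstruction to isotopy.

\subsection{Main results}\label{sec:main}
For an almost complex structure $J$, let $H_J^-\subseteq H^2(X;\RR)$ be the space of classes of closed $J$-anti-invariant forms. Let $V_J$ be its orthogonal complement for the intersection form, and let $a_J\in V_J$ be the projection of $a$.

\begin{definition}
We say that $J$ is \textbf{of Hodge type} if it is tamed by a symplectic form and $\dim H_J^-=b_2^+(X)-1$.
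\end{definition}

If $b_2^+=1$, every tamed $J$ is of Hodge type and $a_J=a$. The complex structure of a K\"ahler surface is of Hodge type, and there $a_J=a^{1,1}$. So the following theorem contains Theorem~\ref{thm:mcduff}.

\begin{theorem}\label{thm:main1}
Let $\{\omega_t\}$ be a deformation with $[\omega_0]=[\omega_1]=a$. Suppose that $\omega_t$ tames $J_t$, where $\{J_t\}$ is a smooth path of almost complex structures of Hodge type. If $a_{J_t}^2>0$ for every $t$, then $\{\omega_t\}$ is homotopic, relative to its endpoints, to an isotopy.
\end{theorem}

The inequality holds automatically at $t=0,1$. It involves only the periods of $J_t$, and no curves. We deduce the theorem from a criterion for isotopy that is necessary and sufficient on every closed $4$-manifold (Theorem~\ref{thm:criterion}).

In two situations no assumption on the periods is needed.

\begin{theorem}\label{thm:main2}
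Let $b_2^+(X)>1$. Let $\omega_0,\omega_1\in\mathcal{ST}_a(X)$ tame complex structures $J_0,J_1$ that are joined by a smooth path of complex structures. Then $\omega_0$ and $\omega_1$ are isotopic in either of the following cases:
\begin{enumerate}
\item $(X,J_0)$ has Kodaira dimension one;
\item $a$ is a real linear combination of the canonical class and the exceptional classes of $(X,J_0)$.
\end{enumerate}
\end{theorem}

We then turn to Question~\ref{q}. Write $\Sigma_g$ for the closed surface of genus $g$.

\begin{theorem}\label{thm:main3}
Let $X=Y\#k\overline{\mathbb{CP}}^2$ with $k\ge0$, and let $a\in H^2(X;\RR)$ be arbitrary. Then $\#\mathcal{MT}_a(X)\le1$ if $Y$ is one of the following:
\begin{enumerate}
\item a simply connected minimal surface of Kodaira dimension one with $p_g>0$;
\item a compact complex ball quotient with $p_g>0$;
\item $\Sigma_2\times\Sigma_2$.
\end{enumerate}
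In these cases both parts of Question~\ref{q} have a positive answer. Moreover, $\#\mathcal{MT}_a(X)\le2$ if $Y=\Sigma_2\times\Sigma_3$, and $\#\mathcal{MT}_a(X)\le4$ if $Y=\Sigma_3\times\Sigma_3$.
\end{theorem}

We do not settle Question~\ref{q} for all surfaces of general type. Theorem~\ref{thm:main1} bounds $\#\mathcal{MT}_a(X)$ by the number of path components of $\{J\text{ integrable}\mid a_J^2>0\}/\Dfh(X)$. We do not know whether different components can carry inequivalent forms, even on $\Sigma_3\times\Sigma_3$.

To prove Theorem~\ref{thm:main1}, we perturb $\{J_t\}$ to a generic non-integrable path, which has no curves of negative square other than exceptional spheres. The idea of destroying negative curves by leaving the K\"ahler category goes back to Li and Usher \cite{LU}. In place of inflation we use Sullivan's duality \cite{Sul} and an almost complex analogue of Siu's decomposition of closed positive currents \cite{Siu74}.

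The two main estimates for this decomposition, Lemmas~\ref{lem:pairing} and~\ref{lem:density}, are adapted from OpenAI's solution of the tamed-to-compatible problem \cite{OAI}. That paper shows that the positive-density part of a current is closed. We apply the same method to every level set of the density, which lets us identify this part with a sum of curves. We give full proofs.

\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:prep} contains preliminaries, and Section~\ref{sec:currents} decomposes closed positive currents. Section~\ref{sec:isotopy} proves the isotopy criterion. Section~\ref{sec:paths} constructs suitable paths of complex structures. The theorems above are proved in Section~\ref{sec:proofs}.

\section{Preparations}\label{sec:prep}

\subsection{Cohomological aspects}
A closed $J$-anti-invariant form $\alpha$ is self-dual, hence harmonic, for any $J$-Hermitian metric. So $H_J^-$ is positive definite. If $\omega$ tames $J$, then so does $\omega+\alpha$. Therefore $[\omega]_J$ is a symplectic class, and
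\begin{equation}\label{eq:timelike}
[\omega]_J^2>0 .
\end{equation}
If $J$ is of Hodge type, $V_J$ has signature $(1,b_2^-)$.

\begin{lemma}\label{lem:cone}
Under the hypotheses of Theorem~\ref{thm:main1}, let $v\in V_{J_t}$ satisfy $v^2\ge0$ and $v\cdot[\omega_t]>0$. Then $a\cdot v>0$.
\end{lemma}

\begin{proof}
Choose $J_t$-Hermitian metrics depending smoothly on $t$, and let $t_n\to t$. By elliptic estimates, closed $J_{t_n}$-anti-invariant forms of unit $L^2$-norm subconverge to a closed $J_t$-anti-invariant form of unit norm. Since $\dim H^-_{J_t}$ is constant, $V_{J_t}$ depends continuously on $t$.

The vectors $a_{J_t}$ and $w_t=[\omega_t]_{J_t}$ both have positive square in the Lorentzian space $V_{J_t}$, so their product never vanishes. They coincide at $t=0$, so they lie in the same half of the positive cone for all $t$. The vector $v$ is nonzero and lies in the closure of that half. Hence $a\cdot v=a_{J_t}\cdot v>0$.
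\end{proof}

\subsection{Curves along a generic path}
A \emph{$J$-curve} is the image of a simple $J$-holomorphic map from a closed connected Riemann surface. An \emph{exceptional sphere} is an embedded sphere of square $-1$. We write $K$ for the canonical class.

\begin{lemma}\label{lem:generic}
Every smooth path of almost complex structures on $X$ is $C^\infty$-approximated by paths $\{J_t'\}$ for which every $J_t'$-curve of negative square is an exceptional sphere.
\end{lemma}

\begin{proof}
A curve $C$ of geometric genus $g$ has Fredholm index $2d$, where $d=g-1-K\cdot C$. Along a generic path with generic endpoints, $2d\ge-1$ for all curves (see \cite[Chapter 2]{Wen}), so $d\ge0$. The adjunction formula reads
\[
C^2=(g-1)+d+2\delta,
\]
where $\delta\ge0$ vanishes only if $C$ is embedded. Thus $C^2<0$ forces $g=d=\delta=0$ and $C^2=-1$.
\end{proof}

We also use that the set of classes of symplectic exceptional spheres is invariant under deformation of the form \cite{McD90,Wen}.

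\subsection{Complex surfaces}\label{sec:surfaces}
A tamed compact complex surface is K\"ahler \cite{LZ}, and so is every compact complex surface with even $b_1$ \cite{Buc,Lam}. Hence if $X$ carries one tamed complex structure, all its complex structures are K\"ahler. A partition of unity in $t$ then shows that every path $\{J_t\}$ of complex structures is tamed by a deformation $\{\omega_t\}$, with any prescribed taming forms at the ends.

Let $b_2^+(X)>1$, and let $Y$ be the minimal model of a K\"ahler surface $(X,J)$. Let $E_1,\dots,E_k$ be the classes of the total transforms of the exceptional curves. Then $\pm E_1,\dots,\pm E_k$ are the only classes of smoothly embedded spheres of square $-1$ \cite{FM97,Bru}. Within this set, the $E_j$ are singled out by $K\cdot E_j=-1$, and also by $a\cdot E_j>0$ for any taming class $a$. We identify $H_2(Y;\ZZ)$ with their orthogonal complement, and $H_i(Y;\ZZ)$ with $H_i(X;\ZZ)$ for $i\ne2$.

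\section{Closed positive currents}\label{sec:currents}

In this section $J$ is any smooth almost complex structure on $X$. Fix a $J$-Hermitian metric, with distance $d$ and fundamental form $\Phi$. Let $\mathcal C\to X$ be the bundle of unit bivectors $e\wedge Je$. We identify each such bivector with the plane it spans.

A \emph{positive current} is a functional
\[
T(\alpha)=\int_{\mathcal C}\alpha(\ell)\,d\lambda(x,\ell)
\]
on $2$-forms, where $\lambda$ is a finite positive measure. These are exactly the continuous functionals that are nonnegative on every form positive on complex lines \cite{Sul}. Let $\mu$ be the projection of $\lambda$ to $X$. If $T$ is closed, that is, zero on exact forms, let $[T]\in H^2(X;\RR)$ be its Poincar\'e dual class. Constants $c,C>0$ may depend on the currents, but not on points or on the scale $r$.

\begin{proposition}\label{prop:siu}
Every closed positive current has a decomposition
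\[
T=R+\sum_i\theta_iC_i .
\]
Here the $C_i$ are at most countably many distinct $J$-curves, $\theta_i>0$, and $R$ is a closed positive current with $[R]^2\ge0$ and $[R]\cdot[C_i]\ge0$ for all $i$.
\end{proposition}

\subsection{Monotonicity}
For $(y,m)\in\mathcal C$ and $V\in T_yX$, write $V=V^\top+V^\perp$ for the components tangent and normal to $m$. For $x$ near $y$ put $z=\exp_y^{-1}x$.

\begin{lemma}\label{lem:mono}
Let $T$ be closed and positive.
\begin{enumerate}
\item For every vector field $V$, we have $\left|\int\operatorname{div}_mV\,d\lambda\right|\le C\int|V^\perp|\,d\lambda$.
\item We have $\mu(B_r(x))\le Cr^2$, and the density $\theta(x)=\lim_{r\to0}\mu(B_r(x))/\pi r^2$ exists at every point.
\item We have $\iint_{d(x,y)<r}|z^\perp|^2\,d\mu(x)\,d\lambda(y,m)=o(r^4)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $m=e\wedge Je$ we have $(\nabla_V\Phi)(m)=0$, and so $(L_V\Phi)(m)=\operatorname{div}_mV$. Since $T(d\iota_V\Phi)=0$, Cartan's formula gives
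\[
\int\operatorname{div}_mV\,d\lambda=\int d\Phi(V,e,Je)\,d\lambda .
\]
The last integrand depends only on $V^\perp$. This proves (1).

Embed $X$ isometrically in a Euclidean space. By (1), $\lambda$ defines a varifold of bounded generalized mean curvature. The monotonicity formula \cite[5.1]{All}, \cite[\S\S17, 40]{Sim} gives (2), together with the bound
\[
\int\frac{|(x-y)^\perp|^2}{|x-y|^4}\,d\lambda(y,m)\le C\qquad\text{for all }x .
\]
Since $z=x-y+O(d^2)$, the function $r^{-4}\int_{B_r(x)}|z^\perp|^2\,d\lambda$ is uniformly bounded and tends to zero for each $x$. Dominated convergence gives (3).
\end{proof}

\subsection{The intersection pairing}
Let $\tau$ denote parallel transport along the short geodesic from $y$ to $x$.

\begin{lemma}\label{lem:pairing}
Let $T,T'$ be closed positive currents. For small $r$,
\[
[T]\cdot[T']\ \ge\ c\,r^{-4}\iint_{d(x,y)<r}|\ell-\tau m|^2\,d\lambda(x,\ell)\,d\lambda'(y,m)-C\int\varepsilon_r\,d\mu .
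\]
The functions $\varepsilon_r\ge0$ are uniformly bounded, and $\varepsilon_r(x)\to0$ at each point where $T'$ has density zero.
\end{lemma}

\begin{proof}
Identify bivectors with $2$-forms, and let $h_r(x,y)$ be the kernel of $e^{-r^2\Delta}$ on $2$-forms. The heat operator commutes with $*$ and preserves cohomology classes. Therefore
\[
[T]\cdot[T']=\iint\langle\ell,*h_r(x,y)m\rangle\,d\lambda\,d\lambda' .
\]
The heat kernel expansion \cite[Chapter 2]{BGV} gives
\[
h_r=p_r\,\tau+O\big(r^{-2}e^{-d^2/5r^2}+r^2\big).
\]
Here $p_r$ is a scalar function supported within the injectivity radius. It satisfies $0\le p_r\le Cr^{-4}e^{-d^2/4r^2}$, and $p_r\ge cr^{-4}$ when $d<r$.

The self-dual parts of $\ell$ and $m$ are $\Phi_x/2$ and $\Phi_y/2$. Hence
\[
\langle\ell,*\tau m\rangle=\tfrac12\langle\Phi_x,\tau\Phi_y\rangle-\langle\ell,\tau m\rangle
=\tfrac12|\ell-\tau m|^2-\tfrac14|\Phi_x-\tau\Phi_y|^2 .
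\]
The last term is $O(d^2)$, and $p_rd^2\le Cr^{-2}e^{-d^2/5r^2}$. So the inequality holds with
\[
\varepsilon_r(x)=r^2+r^{-2}\int e^{-d(x,y)^2/5r^2}\,d\mu'(y).
\]
Both properties of $\varepsilon_r$ follow from Lemma~\ref{lem:mono}(2), by summing over the shells $jr\le d<(j+1)r$.
\end{proof}

Taking $T'=T$ gives the angular estimate
\begin{equation}\label{eq:angle}
\iint_{d(x,y)<r}|\ell-\tau m|^2\,d\lambda\,d\lambda=O(r^4).
\end{equation}

\subsection{Level sets of the density}

\begin{lemma}\label{lem:density}
Let $T$ be closed and positive with density $\theta$. If $f$ is a pointwise limit of uniformly bounded $C^1$ functions on $[0,\infty)$, then $f(\theta)T$ is closed.
\end{lemma}

\begin{proof}
By dominated convergence we may assume that $f$ is $C^1$. Choose a smooth function $\varphi\ge0$ on $[0,\infty)$, supported in $[0,1)$, with $\int_{\RR^2}\varphi(|u|^2)\,du=1$. Put
\[
\psi(x,y)=\varphi\big(d(x,y)^2/r^2\big),\qquad \rho_r(x)=r^{-2}\int\psi(x,y)\,d\mu(y).
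\]
For small $r$ the functions $\rho_r$ are smooth and uniformly bounded, and they converge pointwise to $\theta$. We claim that
\begin{equation}\label{eq:claim}
\int\big|(d\rho_r)|_\ell\big|\,d\lambda(x,\ell)\longrightarrow0 .
\end{equation}
Given this, for every $1$-form $\beta$ we have
\[
T\big(f(\theta)\,d\beta\big)=\lim_{r\to0}T\big(f(\rho_r)\,d\beta\big)=-\lim_{r\to0}T\big(f'(\rho_r)\,d\rho_r\wedge\beta\big)=0 ,
\]
which proves the lemma.

To prove \eqref{eq:claim}, fix $(x,\ell)$ and a unit vector $v$ in the plane $\ell$. Extend $v$ to a vector field $V$ on $B_r(x)$ by radial parallel transport, so that $|\nabla V|\le Cr$. The first variation of length gives $d_x\psi(v)=-d_y\psi(V)$. Thus
\[
d\rho_r(v)=-r^{-2}\int\big(d_y\psi(V^\top)+d_y\psi(V^\perp)\big)\,d\lambda(y,m).
\]
Put $\gamma=|\ell-\tau m|$. Since $v\wedge\ell=0$, we have $|V^\perp|=|v\wedge\tau m|\le\gamma$.

For the tangential term, apply Lemma~\ref{lem:mono}(1) to the vector field $\psi V$. As $\operatorname{div}_m(\psi V)=d_y\psi(V^\top)+\psi\operatorname{div}_mV$, we get
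\[
\Big|\int d_y\psi(V^\top)\,d\lambda\Big|\le C\int_{B_r(x)}(r+\gamma)\,d\lambda .
\]
For the normal term, the $y$-gradient of $\psi$ is a multiple of $z$ with coefficient $O(r^{-2})$. So $|d_y\psi(V^\perp)|\le Cr^{-2}\gamma\,|z^\perp|$.

The left side of \eqref{eq:claim} is therefore at most
\[
C\iint_{d(x,y)<r}\big(r^{-4}\gamma\,|z^\perp|+r^{-2}\gamma+r^{-1}\big)\,d\lambda\,d\lambda .
\]
By \eqref{eq:angle} and Lemma~\ref{lem:mono}, the integrals of $\gamma^2$, $|z^\perp|^2$ and $1$ over this region are $O(r^4)$, $o(r^4)$ and $O(r^2)$. By Cauchy--Schwarz, the three terms are $o(1)$, $O(r)$ and $O(r)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:siu}]
By Lemma~\ref{lem:density}, the positive currents
\[
R=\mathbf 1_{\{\theta=0\}}T,\qquad T_s=\theta^{-1}\mathbf 1_{\{\theta\ge s\}}T\quad(s>0)
\]
are closed. They satisfy $T=R+\int_0^\infty T_s\,ds$.

By Lebesgue--Besicovitch differentiation, $T_s$ has density $1$ almost everywhere with respect to its own mass measure. Its varifold has bounded first variation by Lemma~\ref{lem:mono}(1). Allard's rectifiability theorem \cite[5.5]{All} shows that $T_s$ is a rectifiable cycle of multiplicity one with $J$-complex tangent planes.

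Rivi\`ere and Tian \cite{RT} proved that an integral $2$-cycle with $J$-complex tangent planes is a sum of $J$-curves, provided $J$ is locally compatible with a symplectic form. In dimension four this proviso always holds \cite{Lej}. Hence each $T_s$ is a finite sum of distinct $J$-curves. These collections increase as $s$ decreases. It follows that $T-R=\sum\theta_iC_i$, where $\theta_i$ is the supremum of those $s$ for which $C_i$ occurs in $T_s$.

Finally, let $T'$ be $R$ or one of the $C_i$. Its mass measure is at most a constant times $\mu$. So $T'$ has density zero on $\{\theta=0\}$, the set that carries $R$. Apply Lemma~\ref{lem:pairing} to the pair $(R,T')$ and let $r\to0$. Dominated convergence gives $[R]\cdot[T']\ge0$.
\end{proof}

\begin{corollary}\label{cor:nonneg}
Suppose every $J$-curve of negative square is an exceptional sphere. Then every closed positive current has the form $T'+\sum\theta_iC_i$, where the $C_i$ are exceptional $J$-spheres, $\theta_i>0$, and $T'$ is closed and positive with $[T']^2\ge0$.
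\end{corollary}

\begin{proof}
Let $T'$ consist of $R$ and the terms of Proposition~\ref{prop:siu} with $C_i^2\ge0$. Distinct $J$-curves intersect nonnegatively. So every partial sum has nonnegative square, and the classes of the partial sums converge to $[T']$.
\end{proof}

\section{From deformation to isotopy}\label{sec:isotopy}

The next theorem says that only currents of nonnegative square can obstruct an isotopy. There is no assumption on $b_2^+$.

\begin{theorem}\label{thm:criterion}
Let $\{\omega_t\}$ be a deformation with $[\omega_0]=[\omega_1]=a$, and let $\{J_t\}$ be a smooth path with $J_t$ tamed by $\omega_t$. Suppose that, for every $t$,
\begin{equation}\label{eq:star}
a\cdot[T]>0\quad\text{for all nonzero closed $J_t$-positive currents $T$ with }[T]^2\ge0 .
\end{equation}
Then $\{\omega_t\}$ is homotopic, relative to its endpoints, to an isotopy.
\end{theorem}

Conversely, \eqref{eq:star} clearly holds along any isotopy.

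\begin{proof}
\emph{Step 1.} We claim that there is an $\epsilon>0$ with the following property. If $J$ is $\epsilon$-close in $C^0$ to some $J_t$, and every $J$-curve of negative square is an exceptional sphere, then $J$ is tamed by a symplectic form in the class $a$.

Otherwise there are counterexamples $J^n$ converging in $C^0$ to some $J_t$. For large $n$ they are tamed by $\omega_t$, with a uniform constant.

Fix such an $n$. The affine space of closed forms in the class $a$ misses the open convex cone of forms that are positive on $J^n$-complex lines. The Hahn--Banach theorem gives a nonzero continuous functional $T_n$ that is nonnegative on the cone and nonpositive on the affine space. Being bounded above on that space, it vanishes on exact forms. Thus $T_n$ is a closed $J^n$-positive current with $a\cdot[T_n]\le0$.

Write $T_n=T_n'+\sum\theta_iC_i$ as in Corollary~\ref{cor:nonneg}. Each $C_i$ is an $\omega_t$-symplectic exceptional sphere. Its class is therefore represented by an $\omega_0$-symplectic sphere, so $a\cdot[C_i]>0$. Consequently
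\[
T_n'\ne0,\qquad a\cdot[T_n']\le0,\qquad [T_n']^2\ge0 .
\]
Normalize by $T_n'(\omega_t)=1$. The masses are then bounded, so a subsequence converges weakly to a closed current $T$ with $T(\omega_t)=1$.

A form that is positive on $J_t$-complex lines is positive on $J^n$-complex lines for large $n$. Hence $T$ is $J_t$-positive. Also $[T]^2\ge0$ and $a\cdot[T]\le0$. This contradicts \eqref{eq:star} and proves the claim.

\emph{Step 2.} By Lemma~\ref{lem:generic}, choose a path $\{J_t'\}$ whose only curves of negative square are exceptional spheres. Take it so close to $\{J_t\}$ that Step 1 applies and $\omega_t$ tames $J_t'$ for all $t$. Then each $J_t'$ is tamed by a closed form in the class $a$.

Taming is an open and convex condition. A partition of unity in $t$ therefore gives a smooth path $\{\sigma_t\}$ of closed forms in the class $a$, such that $\sigma_t$ tames $J_t'$, $\sigma_0=\omega_0$ and $\sigma_1=\omega_1$. The forms $(1-s)\omega_t+s\sigma_t$ all tame $J_t'$. They give the required homotopy.
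\end{proof}

\section{Paths of complex structures}\label{sec:paths}

Throughout this section $b_2^+(X)>1$. Let $J$ be a K\"ahler complex structure, and let $\Omega_1,\dots,\Omega_{p_g}$ be a basis of holomorphic $2$-forms with $[\Omega_i]\cdot[\overline\Omega_j]=\delta_{ij}$. Then
\begin{equation}\label{eq:periods}
a_J^2=a^2-2\sum_j|a\cdot[\Omega_j]|^2 .
\end{equation}
Call a path $\{J_t\}$ of complex structures \emph{$a$-positive} if $a_{J_t}^2>0$ for all $t$.

\subsection{Elliptic surfaces}
We use the classical Tate--Shafarevich twists, written in the manner of Verbitsky's degenerate twistor deformations \cite{Ver}.

\begin{lemma}\label{lem:elliptic}
Let $\{J_t\}$ be a smooth path of complex structures of Kodaira dimension one. Suppose $J_0$ and $J_1$ are tamed by forms in the class $a$. Then $J_0$ and $J_1$ are joined by an $a$-positive path.
\end{lemma}

\begin{proof}
First fix $J=J_t$. Let $\pi:X\to B$ be its elliptic fibration and $F$ the class of a general fibre. Then $F$ is a positive multiple of $K-\sum E_j$, a class that does not depend on $t$. Since $a$ is a taming class for $J_0$, we have $a\cdot F>0$.

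Over a small disc of regular values, choose a coordinate $u$ on the base and a flat coordinate $w$ on the fibres. A \emph{twist} is a tensor $\nu$, locally of the form $m(u)\,d\bar u\otimes\partial_w$ with $m$ smooth, supported over a compact set of regular values. Twists form a vector space.

Define $J^\nu$ by declaring
\[
du,\qquad dw+m\,d\bar u
\]
to be of type $(1,0)$, and setting $J^\nu=J$ away from the support of $\nu$. This is independent of the coordinates. It is integrable, because $d(dw+m\,d\bar u)$ is a multiple of $du\wedge d\bar u$.

A holomorphic $2$-form is locally $\Omega=h(u)\,du\wedge dw$. The form $\Omega^\nu=\Omega+hm\,du\wedge d\bar u$ is closed and of type $(2,0)$ for $J^\nu$. Its class is
\[
[\Omega^\nu]=[\Omega]+\langle\nu,\Omega\rangle F,\qquad\text{where}\quad\langle\nu,\Omega\rangle=\int_Bhm\,du\wedge d\bar u .
\]
Since $F^2=F\cdot[\Omega]=0$, the map $\Omega\mapsto\Omega^\nu$ takes an orthonormal basis to an orthonormal basis.

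A holomorphic $2$-form is determined by its coefficient $h$ on a single disc. So twists supported over one disc already realize every linear functional on $H^{2,0}_J$. We can therefore solve the affine equations
\begin{equation}\label{eq:twist}
a\cdot[\Omega]+\langle\nu,\Omega\rangle\,(a\cdot F)=0\qquad\text{for all }\Omega\in H^{2,0}_J .
\end{equation}

Now let $t$ vary. The plurigenera are constant \cite{Iit}, so holomorphic $2$-forms and pluricanonical sections can be chosen smoothly in $t$. Near a regular fibre, the coordinate $u$ can be taken to be a ratio of pluricanonical sections. Hence the fibration varies smoothly there, and \eqref{eq:twist} has solutions depending smoothly on $t$ near each parameter value. A partition of unity gives a solution $\nu_t$ for all $t\in[0,1]$.

Along the path $\{J_t^{\nu_t}\}$ the class $a$ is of type $(1,1)$, so this path is $a$-positive. For $i=0,1$, along $\{J_i^{s\nu_i}\}_{s\in[0,1]}$ the periods of $a$ are $1-s$ times their values at $J_i$. By \eqref{eq:timelike} and \eqref{eq:periods}, these two paths are $a$-positive as well. Concatenate the three paths and reparametrize.
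\end{proof}

\subsection{Blow-ups}
Let $J_0,J_1$ be complex structures on $X$ tamed by forms in the class $a$, with minimal models $Y_0,Y_1$. By Section~\ref{sec:surfaces} they have the same exceptional classes $E_j$. This gives a preferred isomorphism
\[
\phi:H_*(Y_0;\ZZ)\to H_*(Y_1;\ZZ).
\]
Write $a=a'-\sum\lambda_jE_j$, with $a'$ orthogonal to all $E_j$.

\begin{lemma}\label{lem:blowup}
Let $\{Y_t\}$ be a smooth family of complex surfaces joining $Y_0$ to $Y_1$. Then there are a diffeomorphism $f$ of $X$, fixing each $E_j$, and a path of complex structures from $J_0$ to $f^*J_1$, with the following properties.
\begin{enumerate}
\item If parallel transport along $\{Y_t\}$ equals $\phi$, then $f\in\Dfh(X)$.
\item If the $(1,1)$-part on $Y_t$ of the parallel transport of $a'$ has square greater than $\sum\lambda_j^2$ for all $t$, then the path is $a$-positive.
\end{enumerate}
\end{lemma}

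\begin{proof}
The iterated $k$-fold blow-ups of $Y_i$ form a smooth family over a connected complex manifold, in which blow-ups at distinct points are dense \cite[\S4.3.1]{LN}. Along this family $H^{2,0}$ and the classes $E_j$ are constant. So we can first deform $(X,J_i)$ to a blow-up of $Y_i$ at distinct points, labelled by the $E_j$.

Join the points with equal labels by disjoint smooth sections of $\{Y_t\}$, and blow up along these sections. We obtain a family over an interval from $(X,J_0)$ to $(X,J_1)$. A smooth trivialization of it gives $f$ and the path.

The action of $f$ on homology is parallel transport, which proves (1). Holomorphic $2$-forms are pulled back from $Y_t$, which proves (2).
\end{proof}

\subsection{Products of curves}
Let $Y=\Sigma_g\times\Sigma_h$. Let $\mathcal T_g$ be the Torelli space, the quotient of Teichm\"uller space by the mapping classes that act trivially on homology. A point of $\mathcal T_g\times\mathcal T_h$ determines a product surface whose homology is identified with that of $Y$.

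\begin{lemma}\label{lem:product}
Let $g,h\in\{2,3\}$, and let $N=2^n$, where $n$ is the number of factors of genus $3$. For every $a'\in H^2(Y;\RR)$ and $c\in\RR$, the open set
\[
\mathcal U=\big\{J\in\mathcal T_g\times\mathcal T_h\ \big|\ (a'_J)^2>c\big\}
\]
has at most $N$ connected components.
\end{lemma}

\begin{proof}
Let $M$ be the component of $a'$ in $H^1(\Sigma_g)\otimes H^1(\Sigma_h)$. The other K\"unneth components are of type $(1,1)$ for every product structure.

A point of the product $\mathfrak H=\mathfrak H_g\times\mathfrak H_h$ of Siegel spaces gives inner products on $H^1(\Sigma_g)$ and $H^1(\Sigma_h)$, and hence a norm $\|M\|$. At the period point of $J$ this is the Hodge norm. The self-dual part of $M$ is its component of type $(2,0)+(0,2)$, and it has square $\frac12(\|M\|^2+M^2)$. Therefore
\[
(a'_J)^2=(a')^2-\tfrac12\big(\|M\|^2+M^2\big).
\]
Along a geodesic of $\mathfrak H$ with parameter $s$, each of the two inner products is diagonal in a fixed basis, with exponential entries. Thus
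\[
\|M\|^2=\sum_{i,j}e^{(\alpha_i+\beta_j)s}M_{ij}^2
\]
is a convex function of $s$. So $\mathcal U$ is the preimage, under the period map, of a convex open set $\mathcal W\subseteq\mathfrak H$.

In genus $2$ and $3$, every indecomposable principally polarized abelian variety is a Jacobian \cite{OU}. By the Torelli theorem, $\mathcal T_2\to\mathfrak H_2$ is injective, and $\mathcal T_3\to\mathfrak H_3$ has degree two and is branched along the hyperelliptic locus. Hence the period map of the product is an $N$-sheeted covering outside a proper closed analytic subset $Z\subset\mathfrak H$.

The set $\mathcal W\setminus Z$ is connected or empty, so its preimage has at most $N$ components. This preimage is dense in $\mathcal U$.
\end{proof}

\section{Proofs of the theorems in Section~\ref{sec:main}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
Let $T\ne0$ be a closed $J_t$-positive current with $[T]^2\ge0$. It vanishes on anti-invariant forms, so $[T]\in V_{J_t}$. Also $[T]\cdot[\omega_t]>0$. Lemma~\ref{lem:cone} gives $a\cdot[T]>0$. Thus \eqref{eq:star} holds, and Theorem~\ref{thm:criterion} applies.
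\end{proof}

Together with Section~\ref{sec:surfaces}, this gives the form in which we use the theorem: \emph{two forms in the class $a$ that tame the ends of an $a$-positive path of complex structures are isotopic.}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
In case (1), the Kodaira dimension is constant along the path \cite{Iit}, and Lemma~\ref{lem:elliptic} replaces the path by an $a$-positive one.

In case (2), the classes $K$ and $E_j$ are of type $(1,1)$ for every $J_t$, by Section~\ref{sec:surfaces}. So $a_{J_t}=a$, and the given path is $a$-positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main3}]
Let $\omega_0,\omega_1\in\mathcal{ST}_a(X)$ tame complex structures $J_0,J_1$, with minimal models $Y_0,Y_1$.

\emph{Elliptic surfaces.} The Kodaira dimension, the geometric genus and the multiplicities of the multiple fibres are determined by the smooth manifold $X$ \cite{FM97}. For simply connected elliptic surfaces these data determine the deformation type \cite{FM94}. So some family joins $Y_0$ to $Y_1$. Let $f$ be the diffeomorphism given by Lemma~\ref{lem:blowup}.

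Cohomologous symplectic forms have the same canonical class \cite[Corollary A]{Sal}, so $f^*K=K$. As $X$ is simply connected, $f$ fixes the canonical spin$^c$ structure, whose Seiberg--Witten invariant is $\pm1$ \cite{Tau}. Hence $f$ preserves the orientation of maximal positive subspaces of $H^2(X;\RR)$. It also fixes each $E_j$. So it restricts to an isometry of $H^2(Y_0;\ZZ)$ that fixes $K_{Y_0}$ and preserves that orientation.

L\"onne \cite{Lon} proved that, for a minimal elliptic surface with $p_g>0$ and $q=0$, every such isometry lies in the monodromy group of its deformation families. After composing our family with a loop, we may therefore assume that its parallel transport is $\phi$. Then $f\in\Dfh(X)$, and $J_0$ is joined to $f^*J_1$ by a path of complex structures. Theorem~\ref{thm:main2}(1) shows that $\omega_0$ is isotopic to $f^*\omega_1$.

\emph{Ball quotients.} Let $q:X\to Y$ be the collapsing map, which has degree one. Represent it by a harmonic map with respect to a K\"ahler metric on $(X,J_i)$. By Siu's theorem \cite{Siu80}, this map is holomorphic or anti-holomorphic. Which alternative holds is determined by the sign of $a\cdot q^*K_Y$, so it is the same for $i=0,1$.

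A holomorphic map of degree one between surfaces is a composition of blow-ups. Thus $Y_0$ and $Y_1$ are both $Y$, or both its conjugate, and $\phi$ is the identity. The constant family satisfies both hypotheses of Lemma~\ref{lem:blowup}, the second by \eqref{eq:timelike}. Hence $\omega_0$ is isotopic to $f^*\omega_1$ for some $f\in\Dfh(X)$.

\emph{Products.} Let $(q_1,q_2):X\to\Sigma_g\times\Sigma_h$ be the collapsing map, and let $J$ be any complex structure on $X$ tamed by a form in the class $a$. Each $q_i$ induces a surjection on fundamental groups with finitely generated kernel. By the Siu--Beauville theorem in the form given in \cite{Cat03}, each $q_i$ is then homotopic to a holomorphic map, for some complex structure on its target.

The complex orientation of each target is determined by $a$, because the pull-back of the area class pairs positively with $a$. With these orientations the product map has degree one, so it is a composition of blow-ups. Thus $J$ determines a point of $\mathcal T_g\times\mathcal T_h$. By \eqref{eq:timelike}, this point lies in the set $\mathcal U$ of Lemma~\ref{lem:product} with $c=\sum\lambda_j^2$.

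Suppose $J_0$ and $J_1$ give points in the same component of $\mathcal U$. A path between these points yields a family $\{Y_t\}$ that satisfies both hypotheses of Lemma~\ref{lem:blowup}. So $\omega_0$ is isotopic to $f^*\omega_1$ for some $f\in\Dfh(X)$. Therefore $\#\mathcal{MT}_a(X)\le N$, which gives the three bounds for products.

Finally, the K\"ahler type condition is invariant under diffeomorphisms. So if $\#\mathcal{MT}_a(X)=1$ and $\mathcal{SK}_a(X)\neq\varnothing$, then $\mathcal{SK}_a(X)=\mathcal{ST}_a(X)$ and $\mathcal{MK}_a(X)$ is a point.
\end{proof}

\end{document}
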